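\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\ev}{\mathrm e}
\newcommand{\od}{\mathrm o}
\newcommand{\ra}{\mathrm r}
\newcommand{\wpi}{\widetilde\pi}

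\begin{document}

\title[Effective determination of $\GL(3)$ cusp forms]{Effective determination of $\GL(3)$ cusp forms over number fields by quadratic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ and $\pi'$ be cuspidal automorphic representations of $\GL(3)$ over a number field, with arbitrary ramification. We prove that $\pi'$ is $\pi$ or its dual as soon as $L(\frac12,\pi\otimes\chi)$ and $L(\frac12,\pi'\otimes\chi)$ are proportional for the quadratic characters $\chi$ whose conductor $N(\chi)$ is at most a fixed power of the analytic conductors. Proportionality up to an error $o(\sqrt{\log N(\chi)})$, with $O(X^{1/2-\delta})$ exceptions of conductor at most $X$, is also sufficient. Both statements follow from a quantitative linear independence theorem for any number of representations. The main tool is an asymptotic formula for the twisted first moment with error term $O(X^{3/4+\varepsilon})$.
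\end{abstract}

\maketitle

\section{Introduction}

It is natural to ask how much of an automorphic form can be recovered from the central $L$-values of its twists. Luo and Ramakrishnan \cite{LR} proved that the quadratic twists suffice to recover a holomorphic newform. Li \cite{Li} treated $\GL(2)$ over number fields, and Munshi \cite{Mu} gave an effective result for modular forms.

On $\GL(3)$, Chinta and Diaconu \cite{CD} settled the case of self-dual forms over $\mathbb Q$ by means of the double Dirichlet series of Bump, Friedberg and Hoffstein \cite{BFH}. Kuan and Lesesvre \cite{KL} extended this to number fields for trivial central character, with additional hypotheses when the form is not self-dual. Hua and Huang \cite{HH} then used a twisted first moment to show that two Hecke--Maass cusp forms $\phi,\phi'$ for $\SL(3,\mathbb Z)$ are equal or dual if
\[
L(\tfrac12,\phi\otimes\chi_{8d})=\kappa L(\tfrac12,\phi'\otimes\chi_{8d}),\qquad \kappa\ne0,
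\]
for all odd square-free $d>0$ prime to a fixed integer $M$ with $(M,1155)=1$. They remark that their method applies at any fixed level. All three results require an exact identity for infinitely many twists. For twists by characters of unrestricted order, see \cite{MS}.

Let $F$ be a number field. Let $\cA$ be the set of unitary cuspidal automorphic representations $\pi$ of $\GL(3,\mathbb A_F)$, normalized as usual so that the central character $\omega_\pi$ is trivial on the diagonal copy of $\mathbb R_{>0}$. We write $\wpi$ for the dual, $C(\pi)$ for the analytic conductor and $L(s,\pi)$ for the finite part of the $L$-function.

Let $S$ be a finite set of places, and let $N(S)$ be the product of the norms of its finite places. Given characters $\xi_v$ of $F_v^\times$ with $\xi_v^2=1$ for $v\in S$, put
\[
\cF(S,\xi)=\{\chi:F^\times\backslash\mathbb A_F^\times\to\{\pm1\}\ :\ \chi_v=\xi_v\text{ for all }v\in S\}.
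\]
Let $N(\chi)$ be the norm of the conductor of $\chi$. The main theorem is the following.

\begin{theorem}\label{thm1}
There is a constant $A=A(F)$ with the following property. Let $\pi,\pi'\in\cA$ and $\kappa\in\mathbb C$, and let $S$ and $\xi$ be arbitrary. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] We have $L(\frac12,\pi\otimes\chi)=\kappa L(\frac12,\pi'\otimes\chi)$ for all $\chi\in\cF(S,\xi)$ with
\[
N(\chi)\le \big(2N(S)C(\pi)C(\pi')\big)^{A}.
\]
\item[(ii)] We have
\[
L(\tfrac12,\pi\otimes\chi)=\kappa L(\tfrac12,\pi'\otimes\chi)+o\big(\sqrt{\log N(\chi)}\big)
\]
as $N(\chi)\to\infty$ in $\cF(S,\xi)$, outside a set which has $O(X^{1/2-\delta})$ members with $N(\chi)\le X$, for some $\delta>0$.
\end{enumerate}
Then either $\pi'=\pi$, or $\pi'=\wpi$ and $\omega_\pi^2=1$.
\end{theorem}

\begin{remark}
When $S$ is large enough the second alternative does occur, by the functional equation \eqref{eq:relation}. To recover the determination theorem of \cite{HH}, now for every $M$, take $F=\mathbb Q$ and $S=\{\infty\}\cup\{p\mid 2M\}$, let $\xi_2$ be the local component of $\chi_8$, and let the other $\xi_v$ be trivial.
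\end{remark}

Theorem \ref{thm1} follows from the case $r=2$ of the next result, which shows that duality is the only source of linear relations among these central values.

\begin{theorem}\label{thm2}
Let $\pi_1,\dots,\pi_r\in\cA$ be distinct, and assume that $\pi_i\neq\wpi_j$ whenever $i\ne j$ and $\omega_{\pi_j}^2=1$. Let $c_1,\dots,c_r\in\mathbb C$ with $\max|c_j|=1$. Let $S,\xi$ be arbitrary, and put $Q=2rN(S)\prod_jC(\pi_j)$. For every $\varepsilon>0$ there is $B=B(F,\varepsilon)$ such that, for all $X\ge Q^B$, at least $X^{1/2-\varepsilon}$ characters $\chi\in\cF(S,\xi)$ with $N(\chi)\le X$ satisfy
\[
\Big|\sum_{j=1}^r c_jL(\tfrac12,\pi_j\otimes\chi)\Big|\ge Q^{-B}\sqrt{\log X}.
\]
\end{theorem}

\begin{remark}
The case $r=1$ gives non-vanishing quadratic twists, with prescribed local components, for every $\pi\in\cA$. Over $\mathbb Q$ the count $X^{1/2-\varepsilon}$ for a single form is indicated in \cite{HH}, and the least non-vanishing twist was studied by Hoffstein and Kontorovich \cite{HK}.
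\end{remark}

The analytic input is a twisted first moment. Let $S$ contain the ramified places of $\pi$ and a fixed set $S_F$, chosen in \S\ref{sec:prelim}. From now on ideals are integral and prime to $S$, the norm of $\fn$ is $|\fn|$, and $\fp$ is a prime of norm $q$. Let $\fd_\chi$ be the part of the conductor of $\chi$ outside $S$. Write $L^S(s,\pi)=\sum_\fn a_\pi(\fn)|\fn|^{-s}$ and
\[
L_\fp^{+}(s)=\sum_{i\text{ even}}a_\pi(\fp^i)q^{-is},\qquad L_\fp^{-}(s)=\sum_{i\text{ odd}}a_\pi(\fp^i)q^{-is}.
\]
With $c_S=2^{-|S|}\operatorname{Res}_{s=1}\zeta_F^S(s)$, define for square-free $\fl$ and $\Re z>0$
\[
R_\pi(z;\fl)=c_S\prod_{\fp\mid\fl}\Big(1-\frac1q\Big)L_\fp^-(\tfrac12+z)\prod_{\fp\nmid\fl}\Big(1-\frac1q\Big)\Big(L_\fp^+(\tfrac12+z)+\frac1q\Big).
\]
We shall see that this function is regular at $z=0$ if $\pi\ne\wpi$, and has an expansion $r_{-1}(\fl)z^{-1}+r_0(\fl)+\cdots$ if $\pi=\wpi$. For $\Phi\in C_c^\infty(0,\infty)$ let $\widetilde\Phi(w)=\int_0^\infty\Phi(y)y^{w-1}\dd y$.

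\begin{theorem}\label{thm3}
Let $\pi\in\cA$ and $S$ be as above, and let $Q=2N(S)C(\pi)$. For $\varepsilon>0$, square-free $\fl$ and $X\ge1$ we have
\[
\sum_{\chi\in\cF(S,\xi)}\chi(\fl)L^S(\tfrac12,\pi\otimes\chi)\Phi\Big(\frac{|\fd_\chi|}{X}\Big)
=X\mathcal M_\pi(\fl)+O_{F,\Phi,\varepsilon}\big(Q^A|\fl|^{\frac{43}{42}+\varepsilon}X^{\frac34+\varepsilon}\big),
\]
with $A=A(F,\varepsilon)$. If $\pi$ is not self-dual, then
\[
\mathcal M_\pi(\fl)=\widetilde\Phi(1)\big(R_\pi(0;\fl)+\theta_\pi R_{\wpi}(0;\fl)\big).
\]
If $\pi$ is self-dual, then
\[
\mathcal M_\pi(\fl)=3r_{-1}(\fl)\big(\widetilde\Phi(1)\log X+\widetilde\Phi'(1)\big)+\widetilde\Phi(1)\big(2r_0(\fl)-\lambda_\pi r_{-1}(\fl)\big).
\]
The constants $\theta_\pi$ and $\lambda_\pi$ are defined in \eqref{eq:theta}. We have $|\theta_\pi|=1$ if $\omega_\pi^2=1$, and $\theta_\pi=0$ otherwise.
\end{theorem}

\begin{remark}
The exponent of $X$ in \cite{HH} is $19/20$. The exponent $3/4$ is the one obtained by Young \cite{Yo} for the third moment of quadratic Dirichlet $L$-functions, where Diaconu and Whitehead \cite{DW} showed that it is best possible.
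\end{remark}

The proof of Theorem \ref{thm3} uses the two functional equations of a double Dirichlet series, as in \cite{BFH,DGH}. The square-free condition is handled by a recursion, an idea due to Young \cite{Yo}; see also \cite{DW,HH}. In place of the correction polynomials of \cite{BFH} we use simpler weights, which respect only one functional equation and are adjusted so that the known bounds towards the Ramanujan conjecture cause no loss in $X$. For Theorem \ref{thm2} we test the linear combination against a short Dirichlet polynomial, in the spirit of Rudnick and Soundararajan \cite{RS}. The representations are then separated by Rankin--Selberg theory, as in Brumley's effective multiplicity one theorem \cite{Br}.

\begin{remark}
One would like to allow any exceptional set of density zero in Theorem \ref{thm1}, and to treat $\GL(n)$ for $n\geq4$. We achieve neither. The first would imply non-vanishing for a positive proportion of the twists along a sequence of $X$, and our exponent $1/2$ is what the mean square estimate below permits. We have not computed $A$ and $B$.
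\end{remark}

Both proofs use the following consequence of the quadratic large sieve. It is of a standard kind, and we include a proof because we need the uniformity.

\begin{theorem}\label{thm4}
Let $\pi,S,Q$ be as in Theorem \ref{thm3}. For $D\ge1$ and $\frac13\le\sigma=\Re s\le10$ we have
\[
\sum_{\substack{\chi\in\cF(S,\xi)\\|\fd_\chi|\le D}}|L^S(s,\pi\otimes\chi)|^2\ll_{F,\varepsilon}(Q(1+|s|))^AD^\varepsilon\big(D+D^{3-3\sigma}\big).
\]
\end{theorem}

In \S\ref{sec:prelim} we fix notation and collect the basic lemmas. Theorem \ref{thm3} is proved in \S\ref{sec:moment}, and Theorems \ref{thm1} and \ref{thm2} are deduced from it in \S\ref{sec:det}. The proof of Theorem \ref{thm4}, which uses only \S\ref{sec:prelim}, is in \S\ref{sec:sieve}.

\section{Notation and preliminary results}\label{sec:prelim}

Fix a large absolute constant $q_0$. Let $S_F$ be a finite set of places containing the archimedean places, the primes dividing $2\operatorname{disc}(F)$ and the primes of norm at most $q_0$, and such that the $S_F$-integers form a principal ideal domain. Let $S\supseteq S_F$, and let $\cO_S$ be the ring of $S$-integers. We identify ideals prime to $S$ with ideals of $\cO_S$.

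Throughout, $\pi\in\cA$ has central character $\omega$, and $\psi$ is a unitary Hecke character trivial on $\mathbb R_{>0}$. Both are unramified outside $S$, and $Q\ge2$ is an upper bound for $N(S)$, $C(\pi)$ and $C(\psi)$. The letter $A$ denotes a positive constant that may change from line to line. It and the implied constants may depend on $F$, on fixed test functions and on the parameters $\varepsilon,\delta,\beta$, but not on $S,\xi,\pi,\psi$. Thus $4^{|S|}$, $C(\pi\otimes\psi)$ and $C(\psi\omega)$ are at most $Q^A$. We write $\int_{(c)}$ for an integral over the vertical line with real part $c$.

Let $\alpha_1,\alpha_2,\alpha_3$ be the Satake parameters of $\pi$ at $\fp$. Put $M=M_\fp=\max|\alpha_i|$ and
\[
P(x)=\prod_i(1-\alpha_ix)=1-e_1x+e_2x^2-e_3x^3 .
\]
The bound of Blomer and Brumley \cite[Theorem 1]{BB} and the relation $\{\overline{\alpha_i}\}=\{\alpha_i^{-1}\}$ give
\begin{equation}\label{eq:M}
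1\le M\le q^{5/14},\qquad |e_1|,|e_2|\le3M,\qquad |e_3|=1,\qquad M\le |e_1|+2 .
\end{equation}

\begin{lemma}\label{lem:RS}
Let $\pi,\pi'\in\cA$ be unramified outside $S$, with conductors at most $Q$. The function $L^S(s,\pi\times\wpi')$ is entire if $\pi\neq\pi'$, and otherwise its only pole is a simple one at $s=1$. In any fixed vertical strip we have $(s-1)L^S(s,\pi\times\wpi')\ll(Q(1+|s|))^A$. The value at $s=1$ if $\pi\neq\pi'$, and the residue if $\pi=\pi'$, has absolute value at least $Q^{-A}$.
\end{lemma}

\begin{proof}
See \cite[\S1, Theorems 3 and 5]{Br}. Removing the Euler factors at $S$ affects the estimates only by a power of $Q$.
\end{proof}

The Dirichlet coefficients of $\log L^S(s,\pi\times\wpi)$ are non-negative. Hence \eqref{eq:M} and Lemma \ref{lem:RS} give
\begin{equation}\label{eq:avg}
\sum_\fp M_\fp^2q^{-1-\varepsilon}\ll\log Q .
\end{equation}

Let $\cN$ be the set of square-free elements of $\cO_S$ modulo squares of units. It is a set of representatives for $F^\times/F^{\times2}$. For $n\in\cN$ let $\chi_n$ be the character attached to $F(\sqrt n)$. Outside $S$ it ramifies exactly at the primes dividing $n$, and $\chi_n(\fp)$ is the Legendre symbol $(n/\fp)$. We put $\xi(n)=\prod_{v\in S}\xi_v(n)$, while $|n|$ and $\psi(n)$ refer to the ideal $n\cO_S$.

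\begin{lemma}[Functional equations]\label{lem:FE}
{\rm(i)} For $\chi\in\cF(S,\xi)$ we have
\[
L^S(s,\pi\otimes\chi)=\gamma(s)\,\omega(\fd_\chi)|\fd_\chi|^{\frac32-3s}L^S(1-s,\wpi\otimes\chi),
\]
where $\gamma$ is independent of $\chi$ and $|\gamma(\frac12)|=1$. In any fixed vertical strip inside $\Re s\le\frac{11}{20}$, the function $\gamma$ is holomorphic and $\ll(Q(1+|s|))^A$.

{\rm(ii)} For $n\in\cN$ and $\Re u=-\frac12$ we have
\[
L^S(u,\psi\chi_n)=\sum_{\xi'}\Gamma(\xi',u)\,\xi'(n)\,\psi(n)|n|^{\frac12-u}L^S(1-u,\overline\psi\chi_n),
\]
where $\xi'$ runs over the characters of $\prod_{v\in S}F_v^\times/F_v^{\times2}$. The coefficients are independent of $n$, and $\sum_{\xi'}|\Gamma(\xi',u)|\ll(Q(1+|u|))^A$.
\end{lemma}

\begin{proof}
We use the standard additive character, which is unramified outside $S$. For $\fp\mid\fd_\chi$ we have $\epsilon(s,\pi_\fp\otimes\chi_\fp)=\omega(\fp)q^{3/2-3s}\epsilon(\frac12,\chi_\fp)^3$. Since a quadratic character has global root number $1$, (i) holds with
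\[
\gamma(s)=\prod_{v\in S}\frac{\epsilon(s,\pi_v\otimes\xi_v)}{\epsilon(\frac12,\xi_v)^3}\,\frac{L(1-s,\wpi_v\otimes\xi_v)}{L(s,\pi_v\otimes\xi_v)} .
\]
Its stated properties follow from \cite[Theorem 1]{BB} and Stirling's formula. The same computation for $\psi\chi_n$ gives a factor of size $\ll(Q(1+|u|))^A$ that depends only on the image of $n$ in $\prod_{v\in S}F_v^\times/F_v^{\times2}$. Expanding it in the characters of this group, which has order $4^{|S|}$, gives (ii).
\end{proof}

By a \emph{weight} at $\fp$ we mean a triple of complex numbers $J=(J_\ev,J_\od,J_\ra)$. We regard it as a function of the quadratic character $\chi$:
\[
J(\chi)=J_\ev+\chi(\fp)J_\od\quad\text{if }\fp\nmid\fd_\chi,\qquad\quad J(\chi)=J_\ra\quad\text{if }\fp\mid\fd_\chi .
\]

\begin{lemma}[Interchange of summation]\label{lem:swap}
If weights $J_\fp$ satisfy $\sum_\fp(|J_{\fp,\ev}-1|+|J_{\fp,\od}|+|J_{\fp,\ra}|)<\infty$, then
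\[
\sum_{\chi\in\cF(S,\xi)}\prod_\fp J_\fp(\chi)=2^{-|S|}\sum_{n\in\cN}\xi(n)\prod_{\fp\mid n}J_{\fp,\od}\prod_{\fp\nmid n}\big(J_{\fp,\ev}+\chi_n(\fp)J_{\fp,\ra}\big).
\]
Moreover $\chi\mapsto\fd_\chi$ is injective on $\cF(S,\xi)$, and
\begin{equation}\label{eq:recip}
\chi(n\cO_S)=\xi(n)\chi_n(\fd_\chi)\qquad(\chi\in\cF(S,\xi),\ n\in\cN).
\end{equation}
\end{lemma}

\begin{proof}
When $n$ is prime to $\fd_\chi$, \eqref{eq:recip} is the relation $\prod_v\chi_v(n)=1$, and otherwise both sides vanish. The idele group is the product of $F^\times$ and $\prod_{v\in S}F_v^\times\times\prod_{\fp}\cO_\fp^\times$, and these two subgroups meet in $\cO_S^\times$. So for a square-free ideal $\fd$ there is at most one $\chi\in\cF(S,\xi)$ with $\fd_\chi=\fd$. It exists exactly when the character $n\mapsto\xi(n)\chi_n(\fd)$ of $\cO_S^\times/\cO_S^{\times2}$ is trivial. This group has order $2^{|S|}$. Hence, for square-free $\fn$ prime to $\fd$, the average
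\[
2^{-|S|}\sum_{n\in\cN,\ n\cO_S=\fn}\xi(n)\chi_n(\fd)
\]
equals $\chi(\fn)$ if $\chi$ exists, and $0$ otherwise. Multiply by $\prod_{\fp\mid\fn}J_{\fp,\od}\prod_{\fp\mid\fd}J_{\fp,\ra}\prod_{\fp\nmid\fn\fd}J_{\fp,\ev}$ and sum over $\fn$ and $\fd$.
\end{proof}

If $\psi^2=1$, then $\psi=\chi_{n}$ for a unit $n\in\cN$, and we put $\iota(\psi)=\xi(n)$. Otherwise we put $\iota(\psi)=0$. Define
\begin{equation}\label{eq:theta}
\theta_\pi=\iota(\omega)\gamma(\tfrac12),\qquad \lambda_\pi=\gamma'(\tfrac12)/\gamma(\tfrac12)\ll Q^A .
\end{equation}
If $\omega^2=1$, then \eqref{eq:recip} gives $\omega(\fd_\chi)=\iota(\omega)$, so that
\begin{equation}\label{eq:relation}
L^S(\tfrac12,\pi\otimes\chi)=\theta_\pi L^S(\tfrac12,\wpi\otimes\chi)\qquad(\chi\in\cF(S,\xi)).
\end{equation}

\section{Proof of Theorem \ref{thm3}}\label{sec:moment}

For coprime square-free ideals $\fl,\fk$ and $\Re u$ large, let
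\[
Z(s,u;\fl,\fk)=\sum_{\substack{\chi\in\cF(S,\xi)\\ \fk\mid\fd_\chi}}\chi(\fl)\,\frac{\psi(\fd_\chi)L^S(s,\pi\otimes\chi)}{|\fd_\chi|^{u}} .
\]
We also use the coordinates $(z,w)$ given by
\[
s=\tfrac12+z,\qquad u=w-\tfrac32z,
\]
and we put
\[
\Xi_{\pi,\psi}(z,w;\fl,\fk)=\big((w-1)^2-\tfrac94z^2\big)Z(s,u;\fl,\fk)=(u-1)(u-1+3z)Z(s,u;\fl,\fk).
\]
For $\Re w$ large, Lemma \ref{lem:FE}(i) gives
\begin{equation}\label{eq:XiFE}
\Xi_{\pi,\psi}(-z,w;\fl,\fk)=\gamma(\tfrac12-z)\,\Xi_{\wpi,\psi\omega}(z,w;\fl,\fk).
\end{equation}
With a large absolute constant $C_0$, define
\[
\nu_1(\fp)=C_0q(1+Mq^{-1/3}),\qquad\nu_2(\fp)=C_0q^{3/2},\qquad\nu(\fl,\fk)=\prod_{\fp\mid\fl}\nu_1(\fp)\prod_{\fp\mid\fk}\nu_2(\fp).
\]
By \eqref{eq:M} we have $\nu_1(\fp)\ll q^{43/42}$.

\begin{proposition}\label{prop}
For every $\beta>\frac34$ there are $\eta>0$ and $A$, depending only on $F$ and $\beta$, such that every $\Xi_{\pi,\psi}(z,w;\fl,\fk)$ extends holomorphically to $|\Re z|<\eta$, $\Re w>\beta$. In the part of this region where $\Re w\le10$,
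\[
\Xi_{\pi,\psi}(z,w;\fl,\fk)\ll\nu(\fl,\fk)\big(Q(1+|z|)(1+|w|)\big)^A .
\]
\end{proposition}

\subsection{The local weights}

Fix $\fp$, and put $x=q^{-s}$ and $y=\psi(\fp)q^{-u}$. The local factor of $Z(s,u;1,1)$ is the weight $W=W(x,y)$ whose value is $1/P(\pm x)$ if $\chi(\fp)=\pm1$, and $y$ if $\fp\mid\fd_\chi$. Put
\[
x'=q^{1/2}xy,\qquad y'=1/(qy).
\]
We define the \emph{dual} $J'$ of a weight $J$ by
\begin{equation}\label{eq:dual}
J'_\od=q^{1/2}yJ_\od,\qquad(1\mp y')(J'_\ev\pm J'_\ra)=(1\mp y)(J_\ev\pm J_\ra).
\end{equation}
The dual of $W$ is large when $\Re u<0$. We therefore construct a weight $G$ which is close to $W(x,y)$, and whose dual is close to $W(x',y')$.

Let $b=e_1e_2-e_3$, and define $h_i$ and $h_i^*$ by
\[
\sum_{i\ge0}h_ix^i=\frac1{P(x)},\qquad\sum_{i\ge0}h_i^*x^i=\frac{1+bx^3}{P(x)} .
\]
Then $h_i,h_i^*\ll(i+1)^2M^i$, we have $h_i^*=h_i$ for $i\le2$, and
\begin{equation}\label{eq:h34}
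h_3^*=e_1h_2,\qquad h_4^*=e_1h_3^*-e_2h_2+e_1e_3 .
\end{equation}
Put $T_0=1$, $T_1=h_1$, $T_2(y)=h_2(1-y+qy^2)$, and
\[
T_i(y)=\begin{cases}h_i+h_i^*(qy^2)^{(i-1)/2},& i\ge3\text{ odd},\\[2pt]
h_i(1-y)+h_i^*(qy^2)^{i/2}\big(1-\frac1{qy}\big),& i\ge4\text{ even}.\end{cases}
\]
These are polynomials in $y$. Define the weight $G=G(x,y)$ by
\begin{equation}\label{eq:G}
G_\od=\sum_{i\text{ odd}}T_i(y)x^i,\qquad(1\mp y)(G_\ev\pm G_\ra)=\sum_{i\text{ even}}T_i(\pm y)x^i .
\end{equation}
Let $T_i^*$ and $G^*$ be defined in the same way with $h$ and $h^*$ exchanged. Since $qy'^2=1/(qy^2)$, we have $T_i^*(\pm y')x'^i=T_i(\pm y)x^i$ for even $i$, and $T_i^*(y')x'^i=q^{1/2}y\,T_i(y)x^i$ for odd $i$. Therefore
\begin{equation}\label{eq:Gdual}
G(x,y)'=G^*(x',y').
\end{equation}

Next we expand \eqref{eq:G} in powers of $y$. Write $t=q^{-1/2}$, $U=q^{1/2}x$ and
\[
H_k=1+h_2U^2+(1-t^2)\sum_{j=2}^kh^*_{2j}U^{2j}.
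\]
The terms of degree $0$ and $1$ in $y$ give $W$, and we find $G(\chi)=W(\chi)(1+K(\chi))$, where
\begin{equation}\label{eq:K}
K(\chi)=\begin{cases}P(\pm x)\sum_{k\ge1}y^{2k}\big(H_k\pm t\,h^*_{2k+1}U^{2k+1}\big),&\chi(\fp)=\pm1,\\[3pt]
\sum_{k\ge1}y^{2k}\big(H_k-t^2h^*_{2k+2}U^{2k+2}\big),&\fp\mid\fd_\chi .\end{cases}
\end{equation}
Likewise $G^*=W(1+K^*)$. Here $K^*(\chi)$ is $\chi(\fp)bx^3$ plus the expression \eqref{eq:K} with every $h_i^*$ replaced by $h_i$. We write
\[
K(\chi)=K_0+K_1\chi(\fp)+K_2\mathbf 1_{\fp\mid\fd_\chi},\qquad\|K\|=|K_0|+\nu_1(\fp)|K_1|+\nu_2(\fp)|K_2| .
\]

\begin{lemma}\label{lem:local}
Let $0<\delta<1$.

{\rm(a)} If $|\Re s-\frac12|\le\delta/6$ and $\Re u\ge\frac34+\delta$, then $\|K\|\ll M^2q^{-1-\delta}$.

{\rm(b)} If $|x|\le q^{-1/3-\delta}$ and $|y|\le q^{-3/2}$, then $K(\chi),K^*(\chi)\ll M^2q^{-1-3\delta}+q^{-4/3}$.
\end{lemma}

\begin{proof}
(a) Let $K_{j,k}$ be the coefficient of $y^{2k}$ in $K_j$. From $P(\pm x)=1+e_2t^2U^2\mp tU(e_1+e_3t^2U^2)$ we get
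\begin{align*}
K_{0,k}&=(1+e_2t^2U^2)H_k-t^2(e_1+e_3t^2U^2)h^*_{2k+1}U^{2k+2},\\
K_{1,k}&=t(1+e_2t^2U^2)h^*_{2k+1}U^{2k+1}-tU(e_1+e_3t^2U^2)H_k,\\
K_{2,k}&=-t^2U^2\big(h^*_{2k+2}U^{2k}+e_2H_k-(e_1+e_3t^2U^2)h^*_{2k+1}U^{2k}\big).
\end{align*}
These are polynomials in $U$ of degree at most $2k+4\le6k$. So each power of $U$ that occurs, multiplied by $y^{2k}$, is at most $q^{-3k/2-\delta}$ in absolute value. The sums of the absolute values of the coefficients of the three polynomials are
\[
\ll k^3M^{2k},\qquad\ll k^3tM^{2k+1},\qquad\ll k^3t^2M^{2k+2},
\]
respectively. By \eqref{eq:M}, the terms with $k\ge2$ contribute to $\|K\|$ an amount
\[
\ll q^{-\delta}\sum_{k\ge2}k^3q^{-\frac{3k}2}M^{2k}\big(1+q^{\frac{11}{21}}M+q^{\frac12}M^2\big)\ll M^2q^{-\delta}\sum_{k\ge2}k^3q^{\frac12-\frac{11k}{14}}\ll M^2q^{-\frac{15}{14}-\delta}.
\]
For $k=1$ there is cancellation, which is the reason for our choice of $b$. By \eqref{eq:h34},
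\[
K_{1,1}=-te_1U+t^3U^3(e_2h_3^*U^2-e_3H_1),\qquad K_{2,1}=-t^2U^2(e_2+e_1e_3U^2-t^2e_3h_3^*U^4).
\]
Hence $k=1$ contributes
\[
\ll q^{-\frac32-\delta}\Big(M^2+q(1+Mq^{-\frac13})(tM+t^3M^4)+q^{\frac32}t^2M\Big)\ll M^2q^{-1-\delta}.
\]

(b) Here $M|U|\le q^{2/3}$ and $P(\pm x)\ll q^{1/6}$. So the $k$-th term of \eqref{eq:K}, with either $h$ or $h^*$, is $\ll k^3q^{1/3-5k/3}$. Finally $bx^3\ll M^2q^{-1-3\delta}$.
\end{proof}

\subsection{The contribution of the dual sum}

Fix $\fl$ and $\fk$. For square-free $\fm$ prime to $\fl\fk$, let $Z_\fm(s,u)$ be the series obtained from $Z(s,u;\fl,\fk)$ by multiplying the term $\chi$ by
\begin{equation}\label{eq:factor}
\prod_{\fp\mid\fm}K_\fp(\chi)\prod_{\fp\nmid\fm\fl\fk}\big(1+K_\fp(\chi)\big).
\end{equation}
By Lemma \ref{lem:local}(b) and the convexity bound, it converges absolutely for $\Re s\ge\frac5{12}$ and $\Re u\ge3$. In this region the identity $1=(1+K_\fp)-K_\fp$ gives the absolutely convergent expansion
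\begin{equation}\label{eq:sieve}
Z(s,u;\fl,\fk)=\sum_{(\fm,\fl\fk)=1}\mu(\fm)Z_\fm(s,u).
\end{equation}

\begin{lemma}\label{lem:corner}
The function $(u-1)Z_\fm(s,u)$ extends holomorphically to $\Re s>4$, $\Re u>-1$, with polynomial growth in vertical strips. For $\Re u=-\frac12$ it extends further, holomorphically in $s$ and continuously in $u$, to $\Re s>\frac43$. For $\Re u=-\frac12$ and $\frac43+\delta\le\Re s\le10$ we have
\[
Z_\fm(s,u)\ll\nu(\fl,\fk)|\fm|^2\big(Q(1+|s|)(1+|u|)\big)^A .
\]
\end{lemma}

\begin{proof}
We may assume $\delta<\frac13$. Since $WK=G-W$, the series $Z_\fm$ is a signed sum over $\fm'\mid\fm$ of series $\sum_\chi\prod_\fp J_\fp(\chi)$, where
\[
J_\fp=\begin{cases}\chi(\fp)W_\fp,&\fp\mid\fl,\\ \mathbf 1_{\fp\mid\fd_\chi}W_\fp,&\fp\mid\fk,\\ W_\fp,&\fp\mid\fm',\\ G_\fp,&\fp\nmid\fl\fk\fm'.\end{cases}
\]
By Lemma \ref{lem:swap}, for $\Re s$ and $\Re u$ large such a series equals
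\begin{equation}\label{eq:rows}
2^{-|S|}\sum_{n\in\cN}\xi(n)L^S(u,\psi\chi_n)\prod_{\fp\mid n}J_{\fp,\od}\prod_{\fp\nmid n}\big(1-\chi_n(\fp)y\big)\big(J_{\fp,\ev}+\chi_n(\fp)J_{\fp,\ra}\big).
\end{equation}
For $\Re u>-1$ we have $T_i(\pm y)\ll(i+1)^2M^iq^{3\lfloor i/2\rfloor}$, and $(u-1)L^S(u,\psi\chi_n)\ll|n|^{3/2}(Q(1+|u|))^A$. By \eqref{eq:G}, the expression \eqref{eq:rows} therefore converges absolutely for $\Re s>4$, apart from a possible simple pole at $u=1$. This proves the first assertion.

Now let $\Re u=-\frac12$ and $\Re s>4$. Insert Lemma \ref{lem:FE}(ii) in \eqref{eq:rows}, and note that $\psi(n)|n|^{1/2-u}=\prod_{\fp\mid n}q^{1/2}y$. By \eqref{eq:dual} and a second application of Lemma \ref{lem:swap}, the result is
\[
\sum_{\xi'}\Gamma(\xi',u)\sum_{\chi\in\cF(S,\xi\xi')}\prod_\fp J'_\fp(\chi).
\]
Put $s'=s+u-\frac12$, so that $x'=\psi(\fp)q^{-s'}$ and $y'=\overline\psi(\fp)q^{u-1}$. By \eqref{eq:Gdual} the inner sum is
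\begin{equation}\label{eq:dualsum}
\sum_{\chi\in\cF(S,\xi\xi')}\frac{\overline\psi(\fd_\chi)L^S(s',\pi\otimes\psi\chi)}{|\fd_\chi|^{1-u}}\prod_{\fp\nmid\fl\fk\fm'}\big(1+K_\fp^*(\chi)\big)\prod_{\fp\mid\fl\fk\fm'}E_\fp(\chi).
\end{equation}
Here $K^*_\fp$ is evaluated at $(x',y')$. The factor $E_\fp(\chi)$ is $J'_\fp(\chi)P(\pm x')$ if $\chi(\fp)=\pm1$, and $J'_{\fp,\ra}/y'$ if $\fp\mid\fd_\chi$.

We estimate \eqref{eq:dualsum} for $\frac43+\delta\le\Re s\le10$. Then $\Re s'\ge\frac13+\delta$, $|y|=q^{1/2}$ and $|y'|=q^{-3/2}$. The first product is $\ll Q^A$, by Lemma \ref{lem:local}(b) and \eqref{eq:avg}. For the second, we solve \eqref{eq:dual}:
\[
J'_\ev=\frac{(1-q^{-1})J_\ev+(y'-y)J_\ra}{1-y'^2},\qquad J'_\ra=\frac{(y'-y)J_\ev+(1-q^{-1})J_\ra}{1-y'^2}.
\]
At every $\fp\mid\fl\fk\fm'$ we have $J_\ev,J_\od\ll1$ and $J_\ra\ll q^{1/2}$, so $J'_\ev,J'_\od\ll q$ and $J'_\ra\ll q^{1/2}$. At $\fp\mid\fl$ we have moreover $J_\ra=0$ and $J_\ev=L_\fp^-(s)\ll q^{-1/2}$, so $J'_\ra\ll1$. Since $P(\pm x')\ll1+Mq^{-1/3}$, it follows that $|E_\fp(\chi)|\le a_\fp+b_\fp\mathbf 1_{\fp\mid\fd_\chi}$ with
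\[
a_\fp\ll q(1+Mq^{-1/3}),\qquad b_\fp\ll q^{3/2}\ \ (\fp\mid\fl),\qquad b_\fp\ll q^2\ \ (\fp\mid\fk\fm'),
\]
where the implied constants are absolute. For any ideal $\fn$, the Cauchy--Schwarz inequality and Theorem \ref{thm4} give
\begin{align*}
\sum_{\substack{\chi\in\cF(S,\xi\xi')\\ \fn\mid\fd_\chi}}\frac{|L^S(s',\pi\otimes\psi\chi)|}{|\fd_\chi|^{3/2}}
&\ll(Q(1+|s'|))^A\sum_{D\text{ dyadic}}D^{-\frac32}\Big(\frac D{|\fn|}\Big)^{\frac12}D^{1-\delta}\\
&\ll(Q(1+|s'|))^A|\fn|^{-\frac12}.
\end{align*}
Thus \eqref{eq:dualsum} converges locally uniformly, which gives the continuation, and it is
\[
\ll(Q(1+|s'|))^A\prod_{\fp\mid\fl\fk\fm'}(a_\fp+b_\fp q^{-1/2})\le(Q(1+|s'|))^A\nu(\fl,\fk\fm')
\]
if $C_0$ is large enough. Finally $\sum_{\fm'\mid\fm}\nu(1,\fm')\ll|\fm|^2$.
\end{proof}

\subsection{The recursion}

We now prove Proposition \ref{prop}. It holds for $\beta=2$ by the convexity bound. Suppose that it holds for some $\beta\in(\frac34,2]$, and write $\beta=\frac34+2\delta$. We show that it then holds for $\beta-\delta^2/10$. This suffices, because the resulting sequence of exponents decreases to $\frac34$.

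We may assume $\eta\le\delta/6$. Let $|\Re z_0|<\eta/4$, and at first let $9<\Re w\le10$. Apply Cauchy's theorem between the lines $\Re z=\pm\eta/2$, and use \eqref{eq:XiFE} on the left-hand line. Suppressing $\fl$ and $\fk$, we get
\begin{multline}\label{eq:AFE}
\Xi_{\pi,\psi}(z_0,w)=\frac1{2\pi i}\int_{(\eta/2)}\Xi_{\pi,\psi}(z,w)\frac{e^{(z-z_0)^2}}{z-z_0}\dd z\\
+\frac1{2\pi i}\int_{(\eta/2)}\Xi_{\wpi,\psi\omega}(z,w)\frac{\gamma(\frac12-z)e^{(z+z_0)^2}}{z+z_0}\dd z .
\end{multline}
Each term has the form $\int_{(\eta/2)}\Xi(z,w)k(z)\dd z$. The kernel $k$ is holomorphic for $\Re z>\eta/4$. For each fixed $j$ it satisfies
\[
\int_{(c)}(1+|z|)^j|k(z)|\,|\mathrm dz|\ll(Q(1+|z_0|))^A\qquad(\eta/2\le c\le7).
\]
So we may treat the two terms in the same way. By \eqref{eq:sieve} each equals $\sum_\fm\mu(\fm)I_\fm(w)$, where
\[
I_\fm(w)=\int_{(\eta/2)}(u-1)(u-1+3z)Z_\fm(s,u)k(z)\dd z .
\]
We give two estimates for $I_\fm$. Put $\mathcal Q=Q(1+|z_0|)(1+|w|)$.

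For the first, move the line to $\Re z=4$. We remain in $\Re u>3$, where $Z_\fm$ converges absolutely. By Lemma \ref{lem:corner} we can then move on until $\Re u=-\frac12$, and no pole is crossed. Now take $u$ as the variable of integration, so that $z=\frac23(w-u)$. On the fixed line $\Re u=-\frac12$ we have
\[
\Re s=\tfrac43+\tfrac23(\Re w-\tfrac34).
\]
Hence Lemma \ref{lem:corner} continues $I_\fm$ holomorphically, in both $z_0$ and $w$, to $\Re w>\frac34$, and gives
\begin{equation}\label{eq:I}
I_\fm(w)\ll\nu(\fl,\fk)\mathcal Q^A|\fm|^2\qquad(\beta-\delta\le\Re w\le10).
\end{equation}

For the second, we stay on $\Re z=\eta/2$. Write $K_\fp=K_0+K_1\chi(\fp)+K_2\mathbf 1_{\fp\mid\fd_\chi}$ in \eqref{eq:factor} and multiply out. This gives
\[
Z_\fm(s,u)=\sum_{\fl',\fk'}\kappa_\fm(\fl',\fk')\,Z(s,u;\fl\fl',\fk\fk'),
\]
where $\fl'\fk'$ is square-free and prime to $\fl\fk$. The coefficients are holomorphic in $(s,u)$, and
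\[
\sum_{\fl',\fk'}|\kappa_\fm(\fl',\fk')|\,\nu(\fl',\fk')\le\prod_{\fp\mid\fm}\|K_\fp\|\prod_\fp(1+\|K_\fp\|).
\]
If $\Re w>\beta$, then $\Re u\ge\frac34+\delta$. By Lemma \ref{lem:local}(a) and \eqref{eq:avg}, the last expression is then $\ll Q^Af(\fm)|\fm|^{-\delta/2}$, where
\[
f(\fm)=\prod_{\fp\mid\fm}C_1M_\fp^2q^{-1-\delta/2}
\]
for a suitable constant $C_1\ge1$. Note that $f(\fm)\ge|\fm|^{-2}$ and $\sum_\fm f(\fm)\ll Q^A$, the sum being over square-free $\fm$. The induction hypothesis now gives
\begin{equation}\label{eq:II}
I_\fm(w)\ll\nu(\fl,\fk)\mathcal Q^Af(\fm)|\fm|^{-\delta/2}\qquad(\beta<\Re w\le10).
\end{equation}

Apply the three lines theorem to $I_\fm(w)(w+1)^{-A}$, using \eqref{eq:I} and \eqref{eq:II}. On the line $\Re w=\beta-\lambda\delta$ with $0\le\lambda\le\delta/10$, the dependence on $\fm$ is
\[
\big(f(\fm)|\fm|^{-\delta/2}\big)^{1-\lambda}|\fm|^{2\lambda}\le f(\fm)|\fm|^{-\delta/2+5\lambda}\le f(\fm).
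\]
Therefore $\sum_\fm\mu(\fm)I_\fm(w)$ converges locally uniformly for $|\Re z_0|<\eta/4$ and $\beta-\delta^2/10<\Re w\le10$, and it is $\ll\nu(\fl,\fk)\mathcal Q^A$ there. In view of \eqref{eq:AFE}, this proves Proposition \ref{prop}.

\subsection{The principal contribution}\label{sec:main}

Take $\fk=1$ and $\frac34<\beta<1$, and assume $\eta<\frac1{12}$. The function $\Xi_{\pi,\psi}$ is holomorphic in the tube of Proposition \ref{prop}. By absolute convergence it is holomorphic in the tube $-\eta<\Re z<4$, $\Re w>9$.

It is also holomorphic in the tube $\frac72<\Re z<4$, $\Re u>\frac12$. To see this, use \eqref{eq:rows} with $J_\fp=\chi(\fp)W_\fp$ for $\fp\mid\fl$ and $J_\fp=W_\fp$ otherwise; the factors at $\fp\nmid n\fl$ are $1-y^2+O(q^{-2})$. Only a term with $\psi\chi_n=1$ has a pole at $u=1$, so the residue of $Z$ there is $\iota(\psi)R_\pi(z;\fl)$.

By Bochner's theorem \cite[Theorem 2.5.10]{Ho}, a function holomorphic on a connected tube extends to its convex hull. The hull of our three tubes contains the points $(z,1+\frac32z)$ with $0\le\Re z<4$. By analytic continuation along this complex line, $\Xi_{\pi,\psi}(z,1+\frac32z)=3z\,\iota(\psi)R_\pi(z;\fl)$. In particular $zR_\pi(z;\fl)$ is holomorphic near $z=0$. Writing $\Xi=\Xi_{\pi,1}$ and using \eqref{eq:XiFE}, we obtain for $z$ near $0$
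\begin{equation}\label{eq:lines}
\begin{aligned}
\Xi(z,1+\tfrac32z)&=3zR_\pi(z;\fl),\\
\Xi(-z,1+\tfrac32z)&=3z\,\iota(\omega)\gamma(\tfrac12-z)R_{\wpi}(z;\fl).
\end{aligned}
\end{equation}

We next examine the Euler product. With $x=q^{-1/2-z}$ we have
\[
L_\fp^+(\tfrac12+z)=\frac{1+e_2x^2}{\prod_i(1-\alpha_i^2x^2)},\qquad L_\fp^-(\tfrac12+z)=\frac{e_1x+e_3x^3}{\prod_i(1-\alpha_i^2x^2)}.
\]
Let $\Re z\ge-\frac1{100}$. Then $R_\pi(z;\fl)=R_\pi(z;1)g_\pi(z;\fl)$, where $g_\pi(z;\fl)=\prod_{\fp\mid\fl}g_\pi(z;\fp)$ and
\begin{equation}\label{eq:g}
g_\pi(z;\fp)=\frac{e_1x+e_3x^3}{1+e_2x^2+q^{-1}\prod_i(1-\alpha_i^2x^2)}=a_\pi(\fp)q^{-\frac12-z}+O(M^2q^{-1.47}).
\end{equation}
The denominator is close to $1$ because $q>q_0$. Moreover
\[
R_\pi(z;1)=c_S\,\frac{L^S(1+2z,\pi\times\pi)}{L^S(1+2z,\wpi\otimes\omega)}\prod_\fp\mathcal G_\fp(z),
\]
where
\[
\mathcal G_\fp(z)=\Big(1-\frac1q\Big)\Big(1+e_2x^2+\frac1q\prod_i(1-\alpha_i^2x^2)\Big)\prod_{i<j}(1-\alpha_i\alpha_jx^2)=1+O(M^2q^{-1.96}).
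\]
By \eqref{eq:M} and $q>q_0$ we have $|\prod_\fp\mathcal G_\fp(z)|\asymp1$. The value $L^S(1,\wpi\otimes\omega)$ is non-zero and $\ll Q^A$. So by Lemma \ref{lem:RS}, the function $R_\pi(z;1)$ has a simple pole at $z=0$ if $\pi=\wpi$, and is regular and non-zero there otherwise. Let $\rho_\pi$ be its leading Laurent coefficient. We have
\begin{equation}\label{eq:rho}
|\rho_\pi|\ge Q^{-A},\qquad zR_\pi(z;1)\ll Q^A\quad\text{in a fixed disc about }0,
\end{equation}
the second bound coming from \eqref{eq:lines} and Proposition \ref{prop}.

At $z=0$ both left-hand sides in \eqref{eq:lines} equal $\Xi(0,1)$, and their derivatives add up to $3\,\partial_w\Xi(0,1)$. If $\pi\neq\wpi$, this gives
\[
\Xi(0,1)=0,\qquad\partial_w\Xi(0,1)=R_\pi(0;\fl)+\theta_\pi R_{\wpi}(0;\fl).
\]
If $\pi=\wpi$, comparing the two values at $z=0$ for $\fl=1$ shows that $\theta_\pi=1$, and then
\[
\Xi(0,1)=3r_{-1}(\fl),\qquad\partial_w\Xi(0,1)=2r_0(\fl)-\lambda_\pi r_{-1}(\fl).
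\]
By Mellin inversion the sum in Theorem \ref{thm3} is
\[
\frac1{2\pi i}\int_{(3)}\frac{\Xi(0,w)}{(w-1)^2}\widetilde\Phi(w)X^w\dd w .
\]
We may assume $\varepsilon<\frac14$, and we move the line to $\Re w=\frac34+\varepsilon$. The residue at $w=1$ is $X\mathcal M_\pi(\fl)$. The remaining integral is bounded by Proposition \ref{prop} and $\nu(\fl,1)\ll|\fl|^{43/42+\varepsilon}$. This proves Theorem \ref{thm3}.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:det}

Fix a smooth function $V:[0,\infty)\to[0,1]$ which equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Let $\pi_1\in\cA$ be unramified outside $S$, with $C(\pi_1)\le Q$. For $\Lambda\ge2$ and square-free $\fl$ put
\[
\tau(\fl)=\frac{\overline{a_{\pi_1}(\fl)}}{|\fl|^{1/2}}\Big(V\Big(\frac{|\fl|}{\Lambda^2}\Big)-V\Big(\frac{|\fl|}{\Lambda}\Big)\Big).
\]
Then $\tau$ is supported on $|\fl|\le\Lambda^2$, and $|\tau(\fl)|\le1$ because $q_0$ is large. Sums over $\fl$ below run over square-free ideals.

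\begin{lemma}\label{lem:orth}
If $\pi\ne\pi_1$, then $\sum_\fl\tau(\fl)g_\pi(z;\fl)\ll Q^A\Lambda^{-1/100}$ for $|z|\le\frac1{100}$. On the other hand,
\[
\sum_\fl\tau(\fl)g_{\pi_1}(0;\fl)=\varrho\log\Lambda+O(Q^A\Lambda^{-1/100}),\qquad\text{with }|\varrho|\ge Q^{-A}.
\]
\end{lemma}

\begin{proof}
In both cases the sum is
\[
\frac1{2\pi i}\int_{(2)}\mathcal D(s)\widetilde V(s)(\Lambda^{2s}-\Lambda^s)\dd s,\qquad\mathcal D(s)=\prod_\fp\Big(1+\frac{\overline{a_{\pi_1}(\fp)}\,g_\pi(z;\fp)}{q^{1/2+s}}\Big).
\]
The Mellin transform $\widetilde V$ decays rapidly in vertical strips. Its only pole is at $s=0$, and is simple with residue $1$. Let $M_1$ be the quantity $M_\fp$ for $\pi_1$. By \eqref{eq:g}, for $\Re s\ge-\frac1{100}$,
\[
\mathcal D(s)=L^S(1+z+s,\pi\times\wpi_1)\prod_\fp\big(1+O(M^2M_1^2q^{-1.96})\big).
\]
By \eqref{eq:M} each error term is $\ll\min(q^{-1/2},M_1^2q^{-6/5})$. Hence, by \eqref{eq:avg} and $q>q_0$, the product is holomorphic and its absolute value lies between $Q^{-A}$ and $Q^A$.

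Move the line to $\Re s=-\frac1{100}$ and use Lemma \ref{lem:RS}. If $\pi\ne\pi_1$, no pole is crossed. If $\pi=\pi_1$ and $z=0$, we cross a simple pole at $s=0$ with residue $\varrho\log\Lambda$, where $\varrho=\operatorname{Res}_{s=0}\mathcal D(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $\varepsilon<\frac1{10}$ and $|c_1|=1$. Enlarge $S$ by $S_F$ and by the ramified places of the $\pi_j$, with $\xi_v=1$ at the new places. This replaces the family by a subfamily, and $Q$ by at most a fixed power of itself.

On the new family the Euler factors at $S$ do not depend on $\chi$. By \cite[Theorem 1]{BB}, their product at $s=\frac12$ has absolute value between $Q^{-A}$ and $Q^A$. Thus
\[
\Delta(\chi):=\sum_jc_jL(\tfrac12,\pi_j\otimes\chi)=\sum_jc_j'L^S(\tfrac12,\pi_j\otimes\chi),\qquad|c_j'|\le Q^A,\quad|c_1'|\ge Q^{-A}.
\]
Also $N(\chi)=N_\xi|\fd_\chi|$ with a constant $N_\xi\le Q^A$. Put
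\[
Y=X/N_\xi,\qquad\Lambda=Y^{\varepsilon/20},\qquad\cT(\chi)=\sum_\fl\tau(\fl)\chi(\fl)\ll\Lambda^2 .
\]
None of the constants $A$ below depends on $B$, which will be taken sufficiently large.

Fix $\Phi\in C_c^\infty(\frac12,1)$ as follows. If $\pi_1$ is not self-dual, we require $\widetilde\Phi(1)=1$. If $\pi_1$ is self-dual, we require $\widetilde\Phi(1)=0$ and $\widetilde\Phi'(1)=\frac13$. Apply Theorem \ref{thm3} to each $\pi_j$, with $Y$ in place of $X$ and with exponent $\frac78$ in the error term. By \eqref{eq:rho}, $\mathcal M_{\pi_j}(\fl)$ is a linear combination of
\[
g_{\pi_j}(0;\fl),\qquad\partial_zg_{\pi_j}(0;\fl),\qquad g_{\wpi_j}(0;\fl),
\]
with coefficients that are independent of $\fl$ and $\ll Q^A\log Y$. The third function occurs only if $\pi_j\ne\wpi_j$ and $\omega_{\pi_j}^2=1$.

By our hypothesis on the $\pi_j$ and our choice of $\Phi$, exactly one of all these terms is attached to $\pi_1$, namely the term $\rho_{\pi_1}g_{\pi_1}(0;\fl)$ of $\mathcal M_{\pi_1}(\fl)$. Multiply by $c'_j\tau(\fl)$ and sum over $j$ and $\fl$. Lemma \ref{lem:orth}, with Cauchy's estimate for the derivatives in $z$, gives
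\[
\sum_{\chi\in\cF(S,\xi)}\Delta(\chi)\cT(\chi)\Phi\Big(\frac{|\fd_\chi|}Y\Big)=c_1'\rho_{\pi_1}\varrho\,Y\log\Lambda+O\Big(Q^A\big(Y\Lambda^{-\frac1{100}}\log Y+\Lambda^5Y^{\frac78}\big)\Big).
\]
For $B$ large it follows that
\begin{equation}\label{eq:lower}
\sum_{Y/2<|\fd_\chi|\le Y}|\Delta(\chi)\cT(\chi)|\ge Q^{-A}Y\log Y .
\end{equation}

Next we show that
\begin{equation}\label{eq:T2}
\sum_{Y/2<|\fd_\chi|\le Y}|\cT(\chi)|^2\le Q^AY\log Y .
\end{equation}
Choose a generator $l$ of each $\fl$. By \eqref{eq:recip} we have $\cT(\chi)=\sum_\fl\tau(\fl)\xi(l)\chi_l(\fd_\chi)$. By positivity we may let $\fd_\chi$ run over all ideals, with a smooth majorant, and then open the square. The terms $\fl=\fl'$ contribute
\[
\ll Y\sum_\fl|\tau(\fl)|^2\ll YL^S\big(1+1/\log\Lambda,\pi_1\times\wpi_1\big)\ll Q^AY\log Y .
\]
If $\fl\ne\fl'$, then $\chi_l\chi_{l'}$ is non-principal, and its smoothed sum is $\ll Q^AY^{1/2}|\fl\fl'|^{1/2}$ by the convexity bound. These terms contribute $\ll Q^AY^{1/2}\Lambda^6$, and \eqref{eq:T2} follows.

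Let $\mathcal E$ be the set of $\chi$ in \eqref{eq:lower} with $|\Delta(\chi)|\ge Q^{-B}\sqrt{\log X}$. By \eqref{eq:T2} and the Cauchy--Schwarz inequality, the other characters contribute at most $Q^{A-B}Y\log Y$ to \eqref{eq:lower}. For $B$ large this is less than half of the lower bound. Theorem \ref{thm4} at $s=\frac12$ now gives
\[
Q^{-A}Y\le\sum_{\chi\in\mathcal E}|\Delta(\chi)\cT(\chi)|\le Q^A\Lambda^2|\mathcal E|^{\frac12}Y^{\frac34+\frac\varepsilon{20}}.
\]
Hence $|\mathcal E|\ge Q^{-A}Y^{1/2-3\varepsilon/10}\ge X^{1/2-\varepsilon}$ for $B$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that the conclusion fails. Then Theorem \ref{thm2} applies to $\pi$ and $\pi'$, with $(c_1,c_2)$ proportional to $(1,-\kappa)$. Taking $\varepsilon=\frac14$ and $X=Q^B$ produces a character that violates (i), provided that $A\ge2B$. Taking $\varepsilon=\frac12\min(\delta,\frac12)$ and letting $X\to\infty$ contradicts (ii).
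\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{sec:sieve}

We use the quadratic large sieve over $F$, due to Heath-Brown \cite{HB} for $F=\mathbb Q$ and to Goldmakher and Louvel \cite[Theorem 1.1]{GL} in general. It gives
\begin{equation}\label{eq:LS}
\sum_{\substack{\chi^2=1\\N(\chi)\le D}}\Big|\sum_{\substack{|\fn|\le N\\ \fn\text{ square-free}}}b_\fn\chi(\fn)\Big|^2\ll_{F,\varepsilon}(DN)^\varepsilon(D+N)\sum_\fn|b_\fn|^2 .
\end{equation}
To obtain this form, apply the dual of their inequality to the family of characters constructed from $S_F$ in \cite[\S2]{GL}. Every quadratic character is a member of that family times one of finitely many characters unramified outside $S_F$.

It suffices to treat the characters $\chi\in\cF(S,\xi)$ with $D/2<|\fd_\chi|\le D$. Let $\|\cdot\|_2$ be the $\ell^2$-norm over this set. By \eqref{eq:M} and \eqref{eq:avg},
\[
\sum_{\fn\text{ square-free}}\frac{|a_\pi(\fn)|^2}{|\fn|^{1+\varepsilon}}\ll Q^A,\qquad\sum_{\fn\text{ square-full}}\frac{|a_\pi(\fn)|}{|\fn|^{1/2+\varepsilon}}\ll Q^A .
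\]
Write each ideal as a coprime product of a square-full and a square-free ideal. Apply the triangle inequality to the sum over the first, and \eqref{eq:LS} to the sum over the second. For $\Re s_1$ bounded and $N_1\ge1$ this gives
\begin{equation}\label{eq:block}
\Big\|\sum_{N_1/2<|\fn|\le N_1}\frac{a_\pi(\fn)\chi(\fn)}{|\fn|^{s_1}}\Big\|_2\ll Q^A(DN_1)^\varepsilon(D+N_1)^{\frac12}N_1^{\frac12-\Re s_1},
\end{equation}
and the same bound holds for $\wpi$.

The case $\sigma\ge2$ of the theorem is trivial. Let $\frac12\le\sigma\le2$, and put $N=D^{3/2}$. By Cauchy's theorem,
\[
L^S(s,\pi\otimes\chi)=\frac1{2\pi i}\Big(\int_{(2)}-\int_{(-1-\sigma)}\Big)L^S(s+z,\pi\otimes\chi)N^ze^{z^2}\frac{\mathrm dz}z .
\]
In the second integral apply Lemma \ref{lem:FE}(i). Split both Dirichlet series into dyadic blocks, and estimate each block by \eqref{eq:block}. In the following bounds we omit the factor $(Q(1+|s|))^A(DN_1)^{O(\varepsilon)}$.

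For the blocks with $N_1>N$ we keep the lines of integration. Their norms are $\ll N^2N_1^{-1-\sigma}$ in the first integral and $\ll N^{2-\sigma}N_1^{-1}$ in the second, for a total of $O(N^{1-\sigma})$.

For the blocks with $N_1\le N$ we move the first line to $\Re z=\varepsilon$ and the second to $\Re z=\frac12-\sigma-\varepsilon$, crossing no pole. Their norms are then $\ll D^{1/2}+N^{1-\sigma}$ and $\ll N^{1/2-\sigma}(D+N_1)^{1/2}\ll N^{1-\sigma}$, respectively. This proves the theorem for $\sigma\ge\frac12$.

For $\frac13\le\sigma\le\frac12$, Lemma \ref{lem:FE}(i) and the case just proved give the bound $D^{3-6\sigma}(D+D^{3\sigma})\ll D^{3-3\sigma}$, up to the factor $(Q(1+|s|))^AD^\varepsilon$. The proof of Theorem \ref{thm4} is complete.

\begin{thebibliography}{99}

\bibitem{BB} V. Blomer and F. Brumley, On the Ramanujan conjecture over number fields, \emph{Ann. of Math.} 174 (2011), 581--605.

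\bibitem{Br} F. Brumley, Effective multiplicity one on $\GL_n$ and narrow zero-free regions for Rankin--Selberg $L$-functions, \emph{Amer. J. Math.} 128 (2006), 1455--1474.

\bibitem{BFH} D. Bump, S. Friedberg and J. Hoffstein, Sums of twisted $\GL(3)$ automorphic $L$-functions, in \emph{Contributions to automorphic forms, geometry, and number theory}, Johns Hopkins Univ. Press, 2004, 131--162.

\bibitem{CD} G. Chinta and A. Diaconu, Determination of a $\GL_3$ cuspform by twists of central $L$-values, \emph{Int. Math. Res. Not.} (2005), no.~48, 2941--2967.

\bibitem{DGH} A. Diaconu, D. Goldfeld and J. Hoffstein, Multiple Dirichlet series and moments of zeta and $L$-functions, \emph{Compositio Math.} 139 (2003), 297--360.

\bibitem{DW} A. Diaconu and I. Whitehead, On the third moment of $L(\frac12,\chi_d)$ II: the number field case, arXiv:1804.00690.

\bibitem{GL} L. Goldmakher and B. Louvel, A quadratic large sieve inequality over number fields, \emph{Math. Proc. Cambridge Philos. Soc.} 154 (2013), 193--212.

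\bibitem{HB} D. R. Heath-Brown, A mean value estimate for real character sums, \emph{Acta Arith.} 72 (1995), 235--275.

\bibitem{HK} J. Hoffstein and A. Kontorovich, The first non-vanishing quadratic twist of an automorphic $L$-series, arXiv:1008.0839.

\bibitem{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{HH} S. Hua and B. Huang, Determination of $\GL(3)$ cusp forms by central values of quadratic twisted $L$-functions, arXiv preprint, January 2022.

\bibitem{KL} C. I. Kuan and D. Lesesvre, Quadratic twists of central values for $\GL(3)$, arXiv:2003.06645.

\bibitem{Li} J. Li, Determination of a $\GL_2$ automorphic cuspidal representation by twists of critical $L$-values, \emph{J. Number Theory} 123 (2007), 255--289.

\bibitem{LR} W. Luo and D. Ramakrishnan, Determination of modular forms by twists of critical $L$-values, \emph{Invent. Math.} 130 (1997), 371--398.

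\bibitem{Mu} R. Munshi, On effective determination of modular forms by twists of critical $L$-values, \emph{Math. Ann.} 347 (2010), 963--978.

\bibitem{MS} R. Munshi and J. Sengupta, Determination of $\GL(3)$ Hecke--Maass forms from twisted central values, arXiv:1401.7907.

\bibitem{RS} Z. Rudnick and K. Soundararajan, Lower bounds for moments of $L$-functions, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 6837--6838.

\bibitem{Yo} M. P. Young, The third moment of quadratic Dirichlet $L$-functions, \emph{Selecta Math.} 19 (2013), 509--543.

\end{thebibliography}

\end{document}
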